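\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\OU}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[The Liouville threshold under partial confinement]{The Liouville threshold for zero-mass nonlinear Schr\"odinger equations with many confined variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the partially confined equation
$$(-\Delta+|y|^2-d)u=u^p,\qquad (y,z)\in\R^d\times\R^m,\quad N=d+m,$$
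whose frequency lies at the bottom of the spectrum. Chen, Wang, Zhang and Zhong showed that positive finite-energy solutions require $\max\{\frac m{m-2},\frac{N+2}{N-2}\}<p<\frac{m+2}{m-2}$, and asked what happens in this interval. For each $m\ge3$ and large $d$ we show that almost all of it carries no solution, and we locate the threshold for existence at
$$\frac{m+2}{m-2}-\Bigl(\frac{m(m+2)^2}{8(m-2)(m+1)}+o(1)\Bigr)\Bigl(\frac m{m+2}\Bigr)^{d/2}.$$
Below the threshold every nonnegative classical solution which is bounded or has finite energy is zero. No decay or symmetry is assumed, and the exponent may be far above the Sobolev exponent of $\R^N$. Above the threshold bounded positive solutions exist, and the number of fast-decaying ones tends to infinity as $p\uparrow\frac{m+2}{m-2}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
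(H-d)u=u^p,\qquad H:=-\Delta+|y|^2,\qquad x=(y,z)\in\R^d\times\R^m,
\end{equation}
for $u\ge0$, $p>1$ and $m\ge3$. We put $N=d+m$ and
$$X:=\{u\in H^1(\R^N):|y|u\in L^2(\R^N)\},\qquad p_0:=\frac m{m-2},\qquad p_m:=\frac{m+2}{m-2}.$$

Nonlinear Schr\"odinger equations with a trap acting on only some of the variables describe Bose--Einstein condensates in waveguides; see \cite{ACD} for scattering and \cite{BBJV} for standing waves. The spectrum of $H$ is $[d,\infty)$, so \eqref{eq:main} is the endpoint $\lambda=-d$ of the standing wave problem $(H+\lambda)u=u^p$. Small solutions with $\lambda$ slightly above $-d$ are analysed in \cite{Zhong}.

The endpoint itself was studied by Chen, Wang, Zhang and Zhong. By \cite[Theorem 1.1]{CWZZ}, a positive solution in $C^2\cap X\cap L^{p+1}$ can exist only if $m\ge5$ and
\begin{equation}\label{eq:window}
\max\Bigl\{p_0,\frac{N+2}{N-2}\Bigr\}<p<p_m .
\end{equation}
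The exponents in \eqref{eq:window} are left open in \cite[Remark 1.4]{CWZZ}. They are subcritical for $\R^m$, where the Lane--Emden equation has no positive solution by the theorem of Gidas and Spruck \cite{GS}, and supercritical for $\R^N$, where it has many. Sobolev embeddings and the usual blow-up argument in $\R^N$ are therefore unavailable. We know of no earlier nonexistence result for an exponent in \eqref{eq:window}.

We determine where existence begins when $d$ is large. The answer is expressed by
\begin{equation}\label{eq:wd}
w_d:=\frac{m(m+2)^2}{8(m-2)(m+1)}\Bigl(\frac m{m+2}\Bigr)^{d/2}.
\end{equation}
The argument has four parts.

\begin{itemize}
\item Every bounded solution is radial and decreasing in $y$. A blow-up analysis in the variables $(|y|,z)$, carried out as $d\to\infty$, shows that $u^{p-1}$ lies below a small multiple of the Hardy potential $d^2/|y|^2$.
\item This bound reduces \eqref{eq:main} to an equation on $\R^m$, with no smallness assumption on $u$. After scaling, the ground-state projection of $u$ satisfies
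$$-\Delta V=V^p+(1+o(1))\,\eta\,V^{2p-1},$$
where $\eta$ is explicit and exponentially small. Smoothness of $u$ at $y=0$ forces $V\le1+o(1)$.
\item We prove a quantitative Gidas--Spruck theorem, with the optimal constant, for bounded solutions of the reduced equation.
\item Conversely, a fixed point argument lifts radial profiles of any height below $1$ to solutions of \eqref{eq:main}.
\end{itemize}

Our results are as follows.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let $m\ge3$ and $0<\eps<1$. There is $d_0=d_0(m,\eps)$ such that, if $d\ge d_0$ and
$$1<p\le p_m-(1+\eps)w_d,$$
then every nonnegative solution $u\in C^2(\R^N)$ of \eqref{eq:main} which is bounded or belongs to $X$ vanishes identically.
\end{theorem}

\begin{theorem}[Existence and multiplicity]\label{thm:existence}
Let $m\ge3$ and $0<\eps<1$. There is $d_0=d_0(m,\eps)$ such that the following hold for $d\ge d_0$.
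\begin{enumerate}[label=(\roman*)]
\item If $1<p<p_m$, then \eqref{eq:main} has at least
$$\Bigl\lfloor\frac{(1-\eps)w_d}{p_m-p}\Bigr\rfloor$$
positive classical solutions, no two of which are translates. They are radial in $y$ and in $z$ and satisfy $u\le C_ue^{-|y|^2/2}(1+|z|)^{2-m}$. They belong to $X$ if $m\ge5$.
\item If $p\ge p_m$, then \eqref{eq:main} has a bounded positive classical solution.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $p_*(d,m)$ be the infimum of the exponents $p>1$ for which \eqref{eq:main} has a bounded positive classical solution. For every $m\ge3$,
$$p_*(d,m)=p_m-(1+o(1))w_d\qquad\text{as }d\to\infty .$$
For $m\ge5$ the same formula holds with bounded solutions replaced by solutions in $C^2\cap X$.
\end{corollary}

For example, when $m=5$ the interval \eqref{eq:window} is $(5/3,7/3)$ for all $d\ge3$, whereas for large $d$ solutions appear only at distance about $\frac{245}{144}(5/7)^{d/2}$ from its right end. Theorem \ref{thm:existence} also shows that uniqueness fails at $\lambda=-d$.

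Several tools come from earlier work. The monotonicity of $e^{|y|^2/2}u$ was found in \cite[Proposition 3.8]{CWZZ} for finite-energy solutions with $p\le\frac{N+2}{N-2}$; we extend it by the translation argument customary in unbounded domains \cite{BCN}. Lemma \ref{lem:bounded} rests on Pacard's monotonicity formula \cite{Pacard}. The first vector field in Section \ref{sec:liouville} is that of Obata, Gidas--Spruck and Serrin--Zou \cite{Obata,GS,SZ}, written with a $P$-function as in \cite{CFP}; two correction terms then give the optimal constant. Radial solutions of $-\Delta V=V^p+V^q$ with $p<p_m<q$, including towers of bubbles, were constructed in \cite{BFD,Campos}, and the count in Section \ref{sec:existence} follows the same mechanism.

\begin{remark}[What is not proved]
The number $d_0$ comes from a compactness argument and is not explicit. We make no claim about \eqref{eq:window} for $d<d_0$, about exponents within $\eps w_d$ of $p_m-w_d$, or about singular weak solutions. We do not prove an upper bound for the number of solutions.
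\end{remark}

Section \ref{sec:reduction} contains the expansion behind the reduced equation, and Section \ref{sec:apriori} shows that it applies to every bounded solution. Theorem \ref{thm:liouville} is proved in Section \ref{sec:liouville} and Theorem \ref{thm:existence} in Section \ref{sec:existence}.

\medskip
\noindent\textbf{Notation.} We write $r=|y|$ and
$$\alpha=\frac{p-1}2,\qquad \beta=\frac2{p-1},\qquad M=2\beta+2,\qquad \sigma=M-m,$$
$$\eta=\eta(p,d)=\frac{2p^2}{(p-1)^2}\Bigl(\frac{p+1}{2p}\Bigr)^{d/2},\qquad \Lambda=\frac{m(m-2)}{4(m+1)}.$$
Unless stated otherwise, $m$ is fixed, $p\in[p_0,p_m]$, $d$ is large, the constants $c,C>0$ are independent of $d$ and $p$, and $o(1)$ tends to zero as $d\to\infty$ uniformly in all other variables. We have $\eta\le e^{-cd}$, $p_m-p=\frac{4\sigma}{(m-2)(M-2)}$ and $w_d=\frac{4\Lambda}{(m-2)^2}\eta(p_m,d)$. Consequently
\begin{equation}\label{eq:dictionary}
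\frac{\sigma}{\Lambda\eta}=(1+o(1))\frac{p_m-p}{w_d}\qquad\text{if }0\le p_m-p\le d^{-2}.
\end{equation}

\section{The oscillator semigroup and reduction to the free variables}\label{sec:reduction}

The substitution $u=e^{-r^2/2}W$ turns \eqref{eq:main} into
\begin{equation}\label{eq:W}
\LL W=EW^p,\qquad \LL:=\OU-\Delta_z,\quad \OU:=-\Delta_y+2y\cdot\nabla_y,\quad E:=e^{-\alpha r^2}.
\end{equation}
Let $\mathrm d\gamma=\pi^{-d/2}e^{-r^2}\mathrm dy$ and $\Pi g=\int g\dd\gamma$, and let $\|\cdot\|_q$ be the norm of $L^q(\gamma)$. The Ornstein--Uhlenbeck semigroup $T_t=e^{-t\OU}$ is given by Mehler's formula
$$T_tg(y)=\int g\bigl(e^{-2t}y+\sqrt{\vartheta_t}\,y'\bigr)\dd\gamma(y'),\qquad \vartheta_t:=1-e^{-4t}.$$
It is a self-adjoint contraction on $L^2(\gamma)$, and $\|T_tg-\Pi g\|_2\le e^{-2t}\|g\|_2$; see \cite{BGL}. The formula shows that $T_t$ preserves radially nonincreasing functions, and that
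$$|T_tg-\Pi g|\le C_de^{-2t}(1+r)\sup|g|,\qquad |\nabla T_tg|\le C_de^{-2t}\vartheta_t^{-1/2}\sup|g|.$$
For bounded continuous $f$ on $\R^N$ we may therefore define
$$\mathcal Rf:=\int_0^\infty e^{t\Delta_z}(T_t-\Pi)f\dd t .$$
Then $\LL\mathcal Rf=f-\Pi f$ in distributions, $\Pi\mathcal Rf=0$, and
\begin{equation}\label{eq:Rbound}
|\mathcal Rf|+|\nabla\mathcal Rf|\le C_d(1+r)\sup|f|.
\end{equation}
If $W\in C^2$ and both $W$ and $f=\LL W$ are bounded, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
W=e^{\tau\Delta_z}T_\tau W+\int_0^\tau e^{t\Delta_z}T_tf\dd t\qquad(\tau>0).
\end{equation}
Applying $\Pi$, subtracting, and letting $\tau\to\infty$, we find for $v=\Pi W$ that
\begin{equation}\label{eq:split}
-\Delta v=\Pi f,\qquad W=v+\mathcal Rf .
\end{equation}

Direct computation gives $b:=\Pi E=(1+\alpha)^{-d/2}$ and
\begin{gather}
\OU E=\bigl((p-1)d-4\alpha(1+\alpha)r^2\bigr)E,\label{eq:OE}\\
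T_tE=(1+\alpha\vartheta_t)^{-d/2}\exp\Bigl(-\frac{\alpha(1-\vartheta_t)r^2}{1+\alpha\vartheta_t}\Bigr)\le e^{-c\min\{d,r^2\}},\label{eq:TE}\\
k(t):=\Pi(E\,T_tE)=(p+\alpha^2\vartheta_t)^{-d/2}.\notag
\end{gather}
By Laplace's method at $t=0$, and because $(1+\alpha)^2>p$,
\begin{equation}\label{eq:iota}
\iota:=\int_0^{d^2}k(t)\dd t=(1+o(1))\frac{p^{1-d/2}}{2\alpha^2d}=(1+o(1))\frac{b\eta}{pd},\qquad d^2b^2=o(\iota).
\end{equation}
To allow for large values of $W$ near $y=0$ we use the weight
$$\psi(y):=\bigl(d^{1/4}/r\bigr)^{\kappa d},\qquad \kappa:=\frac1{8p_m}.$$
For $0\le s\le d/2$ we have $\Pi(r^{-s})=\Gamma(\frac{d-s}2)/\Gamma(\frac d2)\le(C/d)^{s/2}$. Hence
\begin{equation}\label{eq:psi}
\|\psi\|_{4p}\le d^{-cd},\qquad \gamma\{r\le d^{1/4}\}\le d^{-cd}.
\end{equation}
Note that $d^{-cd}$ is smaller than any exponential; in particular it is $o(\iota)$.

\begin{lemma}\label{lem:expansion}
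Fix $C_0>0$. Let $0<v\in C^1(\R^m)$, and let $W$ be bounded and continuous on $\R^N$. Suppose that
$$|\nabla v|\le C_0d^{-3/2}v,\qquad v^{p-1}\le C_0d^2,\qquad 0\le W\le C_0(1+\psi)v,$$
and $W=\bigl(v+\mathcal R(EW^p)\bigr)^+$. Then, for every $z$,
\begin{gather}
\gamma\{y:|W(y,z)-v(z)|>v(z)/d\}\le d^{-cd},\label{eq:badset}\\
\Pi(EW^p)=b\,v^p\Bigl(1+(1+o(1))\,\eta\,\frac{v^{p-1}}d\Bigr).\label{eq:expansion}
\end{gather}
\end{lemma}

\begin{proof}
Set $f=EW^p$ and $\xi=\mathcal Rf$, so that $f\le Cv^p(E+\psi^p)$ and $|W-v|\le|\xi|$. The bound on $\nabla\log v$ implies
\begin{equation}\label{eq:slow}
e^{t\Delta}v^p=(1+o(1))v^p\quad(0\le t\le d^2),\qquad e^{t\Delta}v^p\le Ce^tv^p\quad(t\ge0).
\end{equation}
By the spectral gap, $\|\xi(\cdot,z)\|_2\le Cv^p$, and the times $t>d^2$ contribute at most $Ce^{-d^2}v^p$ to this norm. Together with \eqref{eq:psi} this gives
$$|\xi|\le Cv^p(G+\mathcal N),\qquad G:=\int_0^{d^2}(T_tE+b)\dd t,\qquad \|\mathcal N(\cdot,z)\|_2\le d^{-cd}.$$
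In particular $\Pi(E|\xi|)\le C\iota v^p$. By \eqref{eq:TE}, $v^{p-1}G\le Cd^4e^{-c\sqrt d}$ for $r\ge d^{1/4}$. Chebyshev's inequality and \eqref{eq:psi} now show that $B(z):=\{y:|\xi|>v/d\}$ has measure at most $d^{-cd}$. This proves \eqref{eq:badset}.

Put $\mathcal N_1=(1+\psi)^p\mathbf 1_{B(z)}$. By H\"older's inequality, $\|\mathcal N_1(\cdot,z)\|_2\le d^{-cd}$. We use Taylor's formula outside $B(z)$, where $W=v+\xi$, and the mean value theorem on $B(z)$, to obtain
\begin{align}
|W^p-v^p|&\le Cv^p(d^{-1}+\mathcal N_1),\label{eq:T1}\\
|W^p-v^p-pv^{p-1}\xi|&\le Cv^{p-1}|\xi|(d^{-1}+\mathcal N_1).\label{eq:T2}
\end{align}
From \eqref{eq:T2} and the two bounds on $\xi$,
\begin{equation}\label{eq:firstorder}
\Pi f=bv^p+pv^{p-1}\Pi(E\xi)+o(\iota)v^{2p-1}.
\end{equation}
Since $T_t$ is self-adjoint,
$$\Pi(E\xi)=\int_0^{d^2}e^{t\Delta_z}\bigl[\Pi(f\,T_tE)-b\,\Pi f\bigr]\dd t+O(e^{-d^2})v^p .$$
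By \eqref{eq:T1}, the bracket equals $v^p\bigl[(1+O(d^{-1}))k(t)+O(b^2)\bigr]$. Thus $\Pi(E\xi)=(1+o(1))\iota v^p$ by \eqref{eq:slow} and \eqref{eq:iota}. Substitution in \eqref{eq:firstorder} gives \eqref{eq:expansion}.
\end{proof}

\section{A priori estimates at the zero-mass threshold}\label{sec:apriori}

A nonzero nonnegative classical solution of \eqref{eq:main} is positive and smooth. If it is bounded, interior estimates on unit balls show that $\nabla u$ and $D^2u$ grow at most polynomially in $r$, uniformly in $z$.

\subsection{Boundedness of finite-energy solutions}

\begin{lemma}\label{lem:bounded}
If $2\beta\le N-1$, every nonnegative solution $u\in C^2(\R^N)\cap X$ of \eqref{eq:main} is bounded.
\end{lemma}

\begin{proof}
Here constants may depend on $d$ and $p$. For $x_0=(y_0,z_0)$ and $0<\rho\le1$, set $u_\rho(x)=\rho^\beta u(x_0+\rho x)$, $Q_\rho=\rho^2(|y_0+\rho y|^2-d)$, $g(\rho)=\int_{\partial B_1}u_\rho^2$, and
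$$\mathcal E(\rho)=\int_{B_1}\Bigl(\frac12|\nabla u_\rho|^2+\frac12Q_\rho u_\rho^2-\frac{u_\rho^{p+1}}{p+1}\Bigr)+\frac\beta2g(\rho).$$
Then $\mathcal E(0+)=0$. Since $-\Delta u_\rho+Q_\rho u_\rho=u_\rho^p$ and $\partial_\rho Q_\rho\ge-2(d+1)\rho$,
$$\mathcal E'(\rho)\ge\rho\int_{\partial B_1}(\partial_\rho u_\rho)^2-(d+1)\rho\int_0^1s^{N-1-2\beta}g(s\rho)\dd s .$$
Let $D(x_0)=\int_0^{\rho_0}\rho\int_{\partial B_1}(\partial_\rho u_\rho)^2\dd\rho<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gvar}
\bigl|\sqrt{g(\rho)}-\sqrt{g(\rho')}\bigr|^2\le D(x_0)\log(\rho'/\rho)\qquad(0<\rho<\rho'\le\rho_0).
\end{equation}
Integration gives $D\le\mathcal E(\rho_0)+C\rho_0^2(g(\rho_0)+D)$. Fix $\rho_0$ small. By the trace inequality,
$$D(x_0)\le C\int_{B_1(x_0)}\bigl(|\nabla u|^2+(1+r^2)u^2\bigr)\longrightarrow0\qquad\text{as }|x_0|\to\infty .$$

Suppose $u(x_j)\to\infty$, so that $|x_j|\to\infty$. Let $x_j'$ maximize $(1-|x-x_j|)u^{1/\beta}$ on $B_1(x_j)$, and take $x_0=x_j'$ and $\ell=u(x_j')^{-1/\beta}\to0$. For large $j$ we have $u_\ell(0)=1$, and $u_\ell\le2^\beta$ and $-\Delta u_\ell\le C$ in $B_1$. The mean of $u_\ell$ over $\partial B_s$ is therefore at least $1-Cs^2$. Hence $cs^{2\beta}\le g(s\ell)\le Cs^{2\beta}$ for all small $s$, uniformly in $j$. Applying \eqref{eq:gvar} at two suitable fixed values of $s$ gives $D(x_j')\ge c$, a contradiction.
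\end{proof}

\subsection{Monotonicity without decay in the free variables}

\begin{lemma}\label{lem:monotone}
Let $u$ be a bounded positive solution of \eqref{eq:main}. Then $W=e^{r^2/2}u$ is radial and nonincreasing in $y$. In particular $W$ is bounded.
\end{lemma}

\begin{proof}
Choose $R$ with $R^2-d-p(\sup u)^{p-1}\ge1$. We use the following maximum principle: if $w$ has polynomial growth, $-\Delta w+qw\ge0$ in an open set where $q\ge1$, and $w\ge0$ on the boundary, then $w\ge0$. It is proved by adding a small multiple of $\sum_i\cosh(x_i/2)$ to $w$.

For $\mu\ge0$ let $u_\mu$ be the reflection of $u$ in $\{y_1=\mu\}$, and let $w_\mu=u_\mu-u$. In $\{y_1>\mu\}$,
\begin{equation}\label{eq:planes}
-\Delta w_\mu+(r^2-d-c_\mu)w_\mu=4\mu(y_1-\mu)u_\mu,\qquad 0\le c_\mu\le p(\sup u)^{p-1}.
\end{equation}
Thus $w_\mu\ge0$ there for $\mu\ge R$. Let $\mu_0\ge0$ be the least number such that this holds for all $\mu\ge\mu_0$, and suppose $\mu_0>0$. By the maximum principle there are $\mu_j\to\mu_0$ and points $(y^j,z^j)$ with $y^j_1>\mu_j$, $|y^j|\le R$ and $w_{\mu_j}(y^j,z^j)<0$.

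By Harnack's inequality, a subsequence of $u(y,z+z^j)/u(0,z^j)$ converges in $C^2_{\rm loc}$ to a positive solution of $(H-d)\tilde u=\theta\tilde u^p$, with a constant $\theta\ge0$. The corresponding function $\tilde w_{\mu_0}$ is nonnegative and satisfies an equation of the form \eqref{eq:planes} with strictly positive right-hand side. It is therefore positive in $\{y_1>\mu_0\}$, and $\partial_{y_1}\tilde w_{\mu_0}>0$ on the boundary by Hopf's lemma. This contradicts the choice of $(y^j,z^j)$. So $\mu_0=0$. As the direction of $y_1$ is arbitrary, $u$ is radial and nonincreasing in $y$.

For $0\le\tau\le1$ consider $A_\tau=-\partial_{y_1}u-\tau y_1u$ in $\{y_1>0\}$. It vanishes on the boundary, and
$$\bigl(H-d-pu^{p-1}+2\tau\bigr)A_\tau=2(1-\tau^2)y_1u+\tau(p-1)y_1u^p .$$
We know that $A_0\ge0$. Let $\tau_0$ be the largest $\tau\le1$ with $A_\tau\ge0$. If $\tau_0<1$, the first term on the right stays strictly positive in the normalized limits. The argument above, applied to a sequence $\tau_j\downarrow\tau_0$, then gives the same contradiction. Hence $A_1\ge0$, which says that $\partial_{y_1}W\le0$ for $y_1>0$.
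\end{proof}

From now on we also write $u(r,z)$ and $W(r,z)$.

\subsection{A bound below the Hardy potential}

We use two classical facts about positive $C^2$ solutions of $-\Delta U=U^p$ in $\R^m$. There are none if $1<p<p_m$ \cite{GS}. If $p=p_m$, they are the translates and rescalings of
$$U_0(z)=\Bigl(1+\frac{|z|^2}{m(m-2)}\Bigr)^{-(m-2)/2},$$
and so they all have the same finite integral $\int U^{p+1}$ \cite{CGS}.

\begin{lemma}\label{lem:hardy}
For $d$ large and $p\in[p_0,p_m]$, every bounded positive solution of \eqref{eq:main} satisfies $r^2u^{p-1}\le\kappa d^2/8$.
\end{lemma}

\begin{proof}
Otherwise there are $d_j\to\infty$, exponents $p_j\to p$ and solutions $u_j$ with $S_j:=\sup r^2u_j^{p_j-1}>\kappa d_j^2/8$. By Lemma \ref{lem:monotone}, the function $r^2u^{p-1}=r^2EW^{p-1}$ is bounded and decreases in $r$ for $r^2\ge1/\alpha$. So we can choose $(r_j,z_j)$ with $r_j\le C$ and $r_j^2u_j(r_j,z_j)^{p_j-1}=(1-o(1))S_j$. Then
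$$\ell_j:=u_j(r_j,z_j)^{-(p_j-1)/2}\le Cr_j/d_j .$$
For any $\rho_j\in[r_j,2r_j]$, the functions
$$(t,z)\longmapsto\frac{u_j(\rho_j+\ell_jt,\,z_j+\ell_jz)}{u_j(r_j,z_j)}$$
are at most $1+o(1)$ on compact sets. In their equation the drift $(d_j-1)\ell_j/(\rho_j+\ell_jt)$ is bounded, and the potential is $O(\ell_j^2d_j)=o(1)$. A subsequence therefore converges in $C^2_{\rm loc}(\R^{1+m})$ to a solution of
\begin{equation}\label{eq:front}
-U_{tt}-\mu U_t-\Delta_zU=U^p,\qquad 0\le U\le1,\qquad U_t\le0,
\end{equation}
with a constant $\mu\ge0$.

First take $\rho_j=r_j$ and call the limit $U$. It has a maximum at the origin. The nonnegative solution $-U_t$ of the linearized equation thus has a zero, and vanishes identically. Hence $U=U(z)$, $p=p_m$ and $U=U_0$.

By the definition of $S_j$, we can also choose $\rho_j\in[r_j,2r_j]$ with
$$u_j(\rho_j,z_j)^{p_j-1}=\tfrac12u_j(r_j,z_j)^{p_j-1}.$$
The new limit $\tilde U$ satisfies $0<\tilde U\le U_0$ and $\tilde U(0,0)<1$. As $t\to-\infty$ it increases, locally uniformly in $z$, to a positive solution of the Lane--Emden equation lying below $U_0$. This solution has the same $L^{p+1}$ norm as $U_0$, so it equals $U_0$.

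The function $w=U_0-\tilde U$ is positive by the strong maximum principle, and $w_t\ge0$. By \eqref{eq:front} and convexity,
$$-w_{tt}-\Delta_zw\ge p\tilde U^{p-1}w .$$
Since $\int(|\nabla U_0|^2-pU_0^{p+1})<0$, the operator $-\Delta-pU_0^{p-1}$ has a negative first Dirichlet eigenvalue $-2\nu$ on a large ball, with eigenfunction $\varphi>0$. Testing with $\varphi$ shows that $g(t)=\int w\varphi\dd z$ satisfies $g''\le-\nu g$ for all sufficiently negative $t$. No positive function on a half-line has this property.
\end{proof}

\subsection{The equation for the ground-state projection}

\begin{proposition}\label{prop:projection}
Let $u$ be a bounded positive solution of \eqref{eq:main}, with $p\in[p_0,p_m]$ and $d$ large. Then $v=\Pi W\in C^2(\R^m)$ satisfies
$$-\Delta v=b\,v^p\Bigl(1+(1+o(1))\,\eta\,\frac{v^{p-1}}d\Bigr),\qquad v^{p-1}\le(1+o(1))\,d,$$
where the terms $o(1)$ are uniform with respect to $u$.
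\end{proposition}

\begin{proof}
By Lemmas \ref{lem:monotone} and \ref{lem:hardy},
\begin{equation}\label{eq:outer}
W(1,z)^{p-1}\le Cd^2,\qquad u^{p-1}\le Cd^2E\quad(r\ge1).
\end{equation}
Define $\bar v(z_0)=\sup_zv(z)e^{-|z-z_0|/d}$. Then $v\le\bar v$ and $\bar v(z)\le e^{|z-z_0|/d}\bar v(z_0)$.

\smallskip\noindent\emph{Step 1: $W\le C(1+\psi)\bar v$.}
Let $R^2=d/2-1$. By the central limit theorem $\gamma\{r\le R\}\to1/2$, so monotonicity gives $W(R,z)\le3v(z)$. This settles the region $r\ge R$. For $0<r\le R$ put $\phi=2-r^2/d+\psi\ge1$. Then
$$\OU\phi=2-\frac{4r^2}d+\kappa d\,(d-2-\kappa d-2r^2)\frac\psi{r^2}.$$
If $r\le d^{1/4}$, then $\phi\le3\psi$, and so $\OU\phi\ge\kappa d^2\phi/(6r^2)$. If $d^{1/4}\le r\le R$, then $\phi\le3$ and $\OU\phi\ge3/d$. Indeed $2-4r^2/d\ge4/d$, while the last term is nonnegative for $r^2\le d/4$ and is $O(d^{-cd})$ otherwise.

The function $\omega(z)=\exp\sqrt{1+|z-z_0|^2/d^2}$ satisfies $|\Delta\omega|\le Cd^{-2}\omega$. With Lemma \ref{lem:hardy} and \eqref{eq:outer} we get
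$$\LL(\phi\omega)>u^{p-1}\phi\omega\qquad(0<r\le R).$$
Since $\LL W=u^{p-1}W$, the quotient $W/(\phi\omega)$ has no interior maximum. It tends to zero as $r\to0$ or $|z|\to\infty$, and is at most $3\bar v(z_0)$ on $\{r=R\}$. Evaluation at $z=z_0$ proves the claim.

\smallskip\noindent\emph{Step 2: slow variation of $v$.}
Splitting the integral $\Pi W$ at $r=1$ and using Step 1, we find $v\le W(1,\cdot)+o(1)\sup v$. Hence $\bar v^{\,p-1}\le Cd^2$ by \eqref{eq:outer}. From \eqref{eq:split},
$$0\le-\Delta v\le C\bar v^{\,p}\,\Pi(E+\psi^p)\le e^{-cd}\bar v .$$
A nonnegative function on $B_\rho(z)$ satisfies $|\nabla v(z)|\le C\bigl(v(z)/\rho+\rho\sup_{B_\rho(z)}|\Delta v|\bigr)$. With $\rho=d^{3/2}$ this gives $|\nabla v|\le Cd^{-3/2}\bar v$. Integrating along a segment,
$$v(z)\le v(z_0)+Cd^{-1/2}e^{|z-z_0|/d}\,\bar v(z_0).$$
Therefore $\bar v\le2v$. All hypotheses of Lemma \ref{lem:expansion} are now verified, and the equation for $v$ follows from \eqref{eq:split} and \eqref{eq:expansion}.

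\smallskip\noindent\emph{Step 3: the height bound.}
By \eqref{eq:badset} and \eqref{eq:psi}, for each $z$ the inequality $W\ge(1-1/d)v$ holds at some radius larger than $d^{1/4}$, and hence at all smaller radii. On the cylinder $\mathcal Q=\{r\le d^{1/4},\ |z-z_0|\le\sqrt d\}$ we thus have $W^{1-p}\le(1+o(1))v(z_0)^{1-p}$.

Equation \eqref{eq:W} gives $\LL(W^{1-p})\le-(p-1)E$. Combining this with \eqref{eq:OE}, we see that
$$\Psi:=W^{1-p}+\frac Ed-\frac{|z-z_0|^2}{d^2}+\frac{2mr^2}{d^3}$$
satisfies $\LL\Psi\le0$ in $\mathcal Q$. Consequently
$$\frac1d\le\Psi(0,z_0)\le\max_{\partial\mathcal Q}\Psi\le(1+o(1))v(z_0)^{1-p}+\frac{o(1)}d,$$
which is the asserted bound.
\end{proof}

\section{The Liouville theorem}\label{sec:liouville}

\subsection{A quantitative Gidas--Spruck theorem}

No derivative of the coefficient $K$ enters the next statement. This matters because Proposition \ref{prop:projection} controls its error term only pointwise.

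\begin{proposition}\label{prop:GS}
For every $\eps>0$ there is $\delta=\delta(m,\eps)>0$ with the following property. Let $p\in[p_0,p_m)$, let $\eta$ be any number in $(0,\delta]$, and let $0<V\in C^2(\R^m)$ satisfy
$$-\Delta V=KV^p,\qquad V^{p-1}\le1+\delta,\qquad |K-1-\eta V^{p-1}|\le\delta\eta .$$
Then $\sigma<(\Lambda+2\eps)\eta$.
\end{proposition}

\begin{proof}
Suppose $\sigma\ge(\Lambda+2\eps)\eta$. After a dilation of $z$, the function $h=V^{-1/\beta}$ solves $h\Delta h=\frac M2(|\nabla h|^2+K)$, and $h^{-2}=V^{p-1}\le1+\delta$. Write
$$q=\nabla h,\qquad s=|q|^2,\qquad S=D^2h,\qquad P=\frac{1+s}{2h},\qquad e=\frac{M(K-1)}{2h},$$
and let $S^\circ$ be the trace-free part of $S$. Then
$$\Delta h=MP+e,\qquad h\nabla P=Sq-Pq,\qquad h^{-1}\le2P,\qquad |e|\le C\eta P .$$

\smallskip\noindent\emph{Step 1: the basic identity.}
Let $J_0=h^{1-M}\bigl(S-\Delta h\,I+(M-1)P\,I\bigr)q$. The matrix $S-\Delta h\,I$ is divergence free in distributions, so
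\begin{align*}
h^{M-1}\dv J_0&=|S|^2-(P+e)\Delta h+(M-1)\frac{es}h\\
&=|S^\circ|^2+\frac{M\sigma}mP^2+e\Bigl[\Bigl(\frac{2M}m+M-3\Bigr)P-\frac{M-1}h\Bigr]-\frac{m-1}me^2 .
\end{align*}
The bracket equals $(m-1)\frac{s-1}{2h}+O(\sigma P)$, and $e=\frac{m\eta}{2h^3}+O(\eta(\sigma+\delta)P)$. Hence
\begin{equation}\label{eq:J0}
h^{M-1}\dv J_0\ge|S^\circ|^2+\sigma P^2+\frac{m(m-1)\eta}4\,\frac{s-1}{h^4}-C\eta(\sigma+\delta)P^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: two corrections.}
We add divergences which move the two middle terms of \eqref{eq:J0} to the region where $s$ is small. There they can be compared using the bound on $h^{-2}$. For $j\in\{m,m+2\}$ define
$$\mathcal D_jG=s(1+s)G'+\Bigl(\frac m2(1+s)-js\Bigr)G .$$
Suppose $F$ is smooth on $[0,\infty)$, $|F|\le C(1+s)^2$, and $\int_0^\infty F\,s^{m/2-1}(1+s)^{-j-1}\dd s=0$. Then
$$G(s)=s^{-m/2}(1+s)^j\int_0^sF(t)\,t^{m/2-1}(1+t)^{-j-1}\dd t$$
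is smooth on $[0,\infty)$, solves $\mathcal D_jG=F$, and satisfies $|G|+s|G'|\le C(1+s)$. Here we used $j>m/2+1$. Since $S=P\,I+O(|S^\circ|+(\sigma+\eta)P)$,
\begin{equation}\label{eq:aux}
\dv\bigl(h^{-j-\sigma}G(s)q\bigr)=h^{-j-\sigma-1}F(s)+h^{1-M}O\bigl(P|S^\circ|+(\sigma+\eta)P^2\bigr).
\end{equation}

Fix $s_0>0$ with $\Lambda(1+s_0)^3\le\Lambda+\eps$, and assume $\delta\le s_0$. Choose $0\le\chi\in C_c^\infty(0,s_0)$ with $\int\chi\,s^{m/2-1}(1+s)^{-m-1}\dd s=1$. Euler's beta integral gives
\begin{align*}
I_1&:=\int_0^\infty s^{m/2-1}(1+s)^{1-m}\dd s=\frac{\Gamma(\frac m2)\Gamma(\frac m2-1)}{\Gamma(m-1)},\\
I_2&:=\int_0^\infty(s-1)s^{m/2-1}(1+s)^{-m-3}\dd s=-\frac{2\Gamma(\frac m2)\Gamma(\frac m2+2)}{\Gamma(m+3)},
\end{align*}
so that $m(m-1)I_2=-\Lambda I_1$. Let $G_1,G_2$ be the solutions just described of
$$\mathcal D_mG_1=I_1\chi-(1+s)^2,\qquad \mathcal D_{m+2}G_2=I_2(1+s)^2\chi-(s-1),$$
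and set
$$J=J_0+\frac{(\Lambda+\eps)\eta}4h^{-M}G_1(s)q+\frac{m(m-1)\eta}4h^{-M-2}G_2(s)q .$$
By \eqref{eq:J0} and \eqref{eq:aux}, with $C=C(m,\eps)$,
\begin{align*}
h^{M-1}\dv J\ge{}&|S^\circ|^2+\bigl(\sigma-(\Lambda+\eps)\eta\bigr)P^2-C\eta P|S^\circ|-C\eta(\sigma+\delta)P^2\\
&+\frac{I_1\eta\,\chi(s)}{4h^2}\bigl[\Lambda+\eps-\Lambda h^{-2}(1+s)^2\bigr].
\end{align*}
The last line is nonnegative. Also $\sigma-(\Lambda+\eps)\eta\ge\eps\sigma/(\Lambda+2\eps)$ and $\eta\le\min\{\delta,\sigma/\Lambda\}$. For $\delta$ small we conclude that
$$\dv J\ge c\sigma D,\qquad D:=h^{1-M}\Sigma^2>0,\qquad \Sigma:=|S^\circ|+P .$$

\smallskip\noindent\emph{Step 3: the cutoff argument.}
We have $|q|^2\le2h\Sigma$ and $2h\Sigma\ge1$. Moreover $2M/(M+1)\ge3/2$, because $M\ge3$. Thus
$$|J|\le Ch^{1-M}\Sigma|q|\le Ch^{-M}(h\Sigma)^{3/2}\le CD^{M/(M+1)} .$$
Test the inequality for $\dv J$ with $\zeta^{M+1}$, where $\zeta$ is a standard cutoff between $B_R$ and $B_{2R}$. H\"older's inequality yields
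$$\int_{B_R}D\le C_\sigma\int|\nabla\zeta|^{M+1}\le C_\sigma R^{m-M-1}\longrightarrow0\qquad(R\to\infty).$$
This contradicts $D>0$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
For $p\le p_0$ the assertion is contained in \cite[Theorem 1.1\,(ii-2)]{CWZZ}. That result excludes nonzero nonnegative $C^2$ solutions which belong to $X$, and also those for which $u$, $\nabla_yu$ and $\Delta_yu$ grow at most polynomially in $y$.

Let $p_0<p<p_m$ and $u\not\equiv0$. For $d\ge m$, Lemma \ref{lem:bounded} shows that $u$ is bounded in either case. By Proposition \ref{prop:projection}, the function
$$V(z)=d^{-1/(p-1)}\,v\bigl(z/\sqrt{bd}\bigr)$$
satisfies the hypotheses of Proposition \ref{prop:GS} with $\eta=\eta(p,d)$ and any prescribed $\delta$, once $d$ is large. Hence $\sigma\le(1+o(1))\Lambda\eta$. In particular $p_m-p\le e^{-cd}$, and \eqref{eq:dictionary} gives $p_m-p\le(1+o(1))w_d$. For large $d$ this contradicts the assumption on $p$.
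\end{proof}

\section{Existence and multiplicity}\label{sec:existence}

Fix $a_1=1-\eps/2$. Constants in this section may depend on $\eps$.

\subsection{A fixed point problem}

Let $K\in C([0,\infty))$ with $|K-1|\le1/2$, and consider
\begin{equation}\label{eq:ODE}
V''+\frac{m-1}\rho V'+KV^p=0,\qquad V(0)=1,\quad V'(0)=0 .
\end{equation}
The function $\rho V'+(m-2)V$ has derivative $-\rho KV^p<0$. Let $\rho_K\in(0,\infty]$ be its first zero. Up to $\rho_K$ the function $\rho^{m-2}V$ increases, so $V$ stays positive. If $\rho_K<\infty$, we stop \eqref{eq:ODE} there and continue $V$ as a multiple of $\rho^{2-m}$.

The resulting function $V_K$ is $C^1$ and superharmonic on $\R^m$, with $0<V_K\le1$ and $|V_K'|\le CV_K$. The zero $\rho_K$ is simple, so both $\rho_K$ and $V_K$ depend continuously on $K$ under locally uniform convergence.

Put
$$\Theta=\Bigl(\frac{1+a_1}2-a_1E\Bigr)^{-1/(p-1)} .$$
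By \eqref{eq:OE},
\begin{equation}\label{eq:Theta}
1+c\le\Theta\le C,\qquad \OU\Theta\ge a_1d\,E\Theta^p-C .
\end{equation}
Let $\mathcal C$ be the set of pairs $(K,\Xi)$, where $K$ is as above and $\Xi\in C(\R^N)$ is radial in $y$ and in $z$, nonincreasing in $r$, and satisfies $0\le\Xi\le\Theta$. It is convex and closed under locally uniform convergence. For $0<a\le a_1$ and $(K,\Xi)\in\mathcal C$, set
$$v(z)=(ad)^{1/(p-1)}V_K\bigl(\sqrt{adb}\,|z|\bigr),\qquad f=E(v\Xi)^p,$$
and define $\mathcal T_a(K,\Xi)=(\widehat K,\widehat\Xi)$ by
$$\widehat\Xi=\Bigl(1+\frac{\mathcal Rf}v\Bigr)^+,\qquad \widehat K\bigl(\sqrt{adb}\,|z|\bigr)=\frac1b\,\Pi\bigl(E\,\widehat\Xi^p\bigr)(z).$$

\begin{lemma}\label{lem:fixed}
Let $d$ be large and $0<a_0\le a_1$. Then $\mathcal T$ is a continuous map from $[a_0,a_1]\times\mathcal C$ into a compact subset of $\mathcal C$. At every fixed point of $\mathcal T_a$,
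\begin{equation}\label{eq:Kfixed}
K=1+(1+o(1))\,a\eta\,V_K^{p-1},
\end{equation}
uniformly in $a\in(0,a_1]$. If in addition $\rho_K=\infty$, then $u=e^{-r^2/2}v\,\Xi$ is a bounded positive solution of \eqref{eq:main}, and $\Pi(v\Xi)=v$.
\end{lemma}

\begin{proof}
We have $v^{p-1}\le ad$, and $e^{t\Delta}v\le v$ because $v$ is superharmonic. Hence $g_t:=e^{t\Delta_z}f$ is nonincreasing in $r$ and satisfies $0\le g_t\le ad\,E\Theta^pv$. Let $t_0=d^{-1/2}$. By \eqref{eq:Theta} and \eqref{eq:dynkin},
$$\int_0^{t_0}T_tg_t\dd t\le v\int_0^{t_0}T_t(\OU\Theta+C)\dd t\le v\,(\Theta-1-c+Ct_0).$$
For later times we use that $T_tg_t$ is largest at $y=0$. From \eqref{eq:TE} and Mehler's formula,
\begin{equation}\label{eq:late}
T_tg_t\le Cad\,(1+\alpha\vartheta_t)^{-d/2}v,\qquad T_tg_t-\Pi g_t\le\bigl(\vartheta_t^{-d/2}-1\bigr)\Pi g_t .
\end{equation}
Using the first bound on $[t_0,d]$ and the second on $[d,\infty)$, we get $\int_{t_0}^\infty(T_t-\Pi)g_t\dd t\le o(1)v$. Thus $\widehat\Xi\le\Theta$. The symmetries and the monotonicity in $r$ are preserved. The spectral gap gives $\|\mathcal Rf(\cdot,z)\|_2\le Cad\|E\|_2v$, whence
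\begin{equation}\label{eq:Khat}
|\widehat K-1|\le Cad\,\frac{\|E\|_2^2}b=Cad\Bigl(\frac{p+1}{2p}\Bigr)^{d/2}\le\frac12 .
\end{equation}
So $\mathcal T_a$ maps $\mathcal C$ into itself. Continuity follows from dominated convergence, and compactness from \eqref{eq:Rbound} and the Arzel\`a--Ascoli theorem.

At a fixed point, $W=v\Xi$ equals $(v+\mathcal Rf)^+$ and $\Pi f=bKv^p$, with $K$ evaluated at $\sqrt{adb}\,|z|$. Since $|\nabla v|\le C\sqrt{db}\,v$, Lemma \ref{lem:expansion} applies and gives \eqref{eq:Kfixed}.

If $\rho_K=\infty$, then $-\Delta v=\Pi f$ in $\R^m$. Hence $v\ge\int_0^\infty e^{t\Delta}\Pi f\dd t$, and so $v+\mathcal Rf\ge0$. It follows that $W=v+\mathcal Rf$, that $\Pi W=v$, and that $\LL W=EW^p$. Elliptic regularity and the strong maximum principle complete the proof.
\end{proof}

\subsection{Counting bubbles}

Assume $0\le p_m-p\le w_d$, so that $0\le\sigma\le C\eta$ by \eqref{eq:dictionary}. At a fixed point of $\mathcal T_a$ put
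$$Y(t)=e^{\beta t}V_K(e^t),\qquad t<t_K:=\log\rho_K,\qquad L=\beta(m-2-\beta).$$
Equation \eqref{eq:ODE} becomes $\ddot Y-\sigma\dot Y-LY+KY^p=0$. The energy
$$\mathcal H=\frac12\dot Y^2-\frac L2Y^2+\frac{Y^{p+1}}{p+1}$$
satisfies
\begin{equation}\label{eq:Hdot}
\mathcal H(-\infty)=0,\qquad \dot{\mathcal H}=\sigma\dot Y^2-(K-1)Y^p\dot Y .
\end{equation}
If $t_K<\infty$, then $\dot Y=-(m-2-\beta)Y$ at $t_K$, and so
\begin{equation}\label{eq:Hend}
\mathcal H(t_K)=-\frac\sigma2(m-2-\beta)Y(t_K)^2+\frac{Y(t_K)^{p+1}}{p+1}.
\end{equation}

For $\rho<\rho_K$ we have $\rho^2V_K^p/(2m)\le-\rho V_K'\le(m-2)V_K$. Thus $Y\le C$ and $|\dot Y|\le CY$. Together with $Y\le e^{\beta t}$ and \eqref{eq:Kfixed}, this gives
\begin{equation}\label{eq:forcing}
|(K-1)Y^p\dot Y|\le Ca\eta\,e^{-2|t|}.
\end{equation}
As $d\to\infty$, $V_K\to U_0$ in $C^1_{\rm loc}$, and therefore $t_K\to\infty$. The limit profile $Y_0(t)=e^{(m-2)t/2}U_0(e^t)$ is the homoclinic orbit of the limiting equation. Integration by parts and the beta integral give
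$$\mathcal A:=\int_\R\dot Y_0^2\dd t=\frac1m\int_0^\infty U_0^{p_m+1}\rho^{m-1}\dd\rho,$$
$$\int_\R e^{-2t}Y_0^{2p_m-1}\dot Y_0\dd t=\frac1{p_m}\int_0^\infty U_0^{2p_m}\rho^{m-1}\dd\rho=\Lambda\mathcal A,$$
since $\int_{\R^m}U_0^{2p_m}=\frac{m+2}{4(m+1)}\int_{\R^m}U_0^{p_m+1}$. By \eqref{eq:Kfixed}, \eqref{eq:forcing} and dominated convergence,
\begin{equation}\label{eq:balance}
\mathcal H(t)=\sigma\int_{-\infty}^t\dot Y^2-(1+o(1))\,a\eta\Lambda\mathcal A
\end{equation}
at any times $t\le t_K$ which tend to infinity with $d$.

\begin{lemma}\label{lem:count}
Let $0<p_m-p\le w_d$ and let $d$ be large. At a fixed point of $\mathcal T_a$, let $n$ be the number of local maxima of $Y$ on $(-\infty,t_K)$, and put $A=a\Lambda\eta/\sigma$.
\begin{enumerate}[label=(\alph*)]
\item We have $n\ge1$ and $(1-o(1))A\le n\le1+(1+o(1))A$.
\item If $t_K=\infty$, then $V_K(\rho)=O(\rho^{2-m})$ as $\rho\to\infty$.
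\item Regard $n$ as a function on the set of triples $(a,K,\Xi)$ with $\mathcal T_a(K,\Xi)=(K,\Xi)$. It is constant near a triple with $t_K<\infty$. Near a triple with $t_K=\infty$ and $n=i$, it takes only the values $i$ and $i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Hdot} and \eqref{eq:forcing}, $\mathcal H\ge-C\eta$. Consider the largest initial interval on which $\mathcal H\le\sqrt\eta$. At a critical point of $Y$ in this interval, the relation $\mathcal H=o(1)$ leaves two possibilities. Either $Y=\max Y_0+o(1)$ and $\ddot Y<0$, or $Y=o(1)$, $\ddot Y>0$ and $\mathcal H<0$. On an interval of monotonicity,
$$\int\dot Y^2\dd t=\int\Bigl(2\mathcal H+LY^2-\frac2{p+1}Y^{p+1}\Bigr)^{1/2}|\mathrm dY|\le\frac{\mathcal A}2+o(1),$$
with equality if $Y$ runs between $o(1)$ and $\max Y_0+o(1)$.

At any time, at most two such intervals have elapsed since the last minimum, or since $-\infty$ if there is none. Hence $\mathcal H\le C\sigma+C\eta\le C\eta$. The initial interval is therefore all of $(-\infty,t_K)$.

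The convergence to $Y_0$ shows that $n\ge1$ and that any minima occur at times tending to infinity with $d$. At the $i$-th minimum, \eqref{eq:balance} and $\mathcal H<0$ give $i\le(1+o(1))A$. This is the upper bound in (a).

If $t_K=\infty$, then $Y$ is eventually monotone and $K\to1$, so $Y$ converges to $0$ or to $L^{1/(p-1)}$. The second limit is incompatible with $\mathcal H=o(1)$. Thus $Y\to0$ and $\mathcal H(\infty)=0$. If $t_K<\infty$, then \eqref{eq:Hend} gives $Y(t_K)=o(1)$ and $\mathcal H(t_K)\ge-o(1)\sigma$. In both cases $\int_{-\infty}^{t_K}\dot Y^2=(1+o(1))n\mathcal A$, and \eqref{eq:balance} at $t_K$ gives the lower bound in (a).

For (b), the characteristic roots at $Y=0$ are $\beta$ and $-(m-2-\beta)$. Since $Y\to0$, comparison with exponentials gives $V_K=O(\rho^{2-m+\theta})$ for every $\theta>0$. As $p>p_0$, the function $V_K^p$ is integrable on $\R^m$. So $\rho^{m-1}V_K'$ is bounded, and (b) follows.

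The first assertion of (c) holds because the critical points of $Y$ are nondegenerate, $\dot Y>0$ near $-\infty$ uniformly, and $\dot Y(t_K)<0$. Suppose now that $t_K=\infty$ and $n=i$. Choose $t_1$ beyond the last maximum so large that
$$|\mathcal H(t_1)|+C\eta\int_{t_1}^\infty e^{-2t}\dd t<\frac{\sigma\mathcal A}4,$$
with $C$ as in \eqref{eq:forcing}. Nearby triples satisfy the same inequality, have $i$ maxima before $t_1$, and have $\dot Y(t_1)<0$. If such a triple has a further maximum, then $\mathcal H>0$ from that maximum on, by \eqref{eq:Hdot}. No minimum can follow, so $n\le i+1$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(i) Let $j$ be an integer with $1\le j\le(1-\eps)w_d/(p_m-p)$. Put $a_0=\sigma/(4\Lambda\eta)$, which is less than $a_1$ by \eqref{eq:dictionary}. Let $\mathcal S$ be the closed set of triples $(a,K,\Xi)\in[a_0,a_1]\times\mathcal C$ with $\mathcal T_a(K,\Xi)=(K,\Xi)$. By Lemma \ref{lem:count}\,(a) and \eqref{eq:dictionary},
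\begin{equation}\label{eq:ends}
n=1\ \text{ on }\mathcal S\cap\{a=a_0\},\qquad n>j\ \text{ on }\mathcal S\cap\{a=a_1\}.
\end{equation}

We claim that some triple in $\mathcal S$ has $\rho_K=\infty$ and $n=j$. If not, Lemma \ref{lem:count}\,(c) shows that the function equal to $1$ where $n\le j$ and to $-1$ where $n>j$ is continuous on $\mathcal S$. Extend it to a continuous function $\tau$ on $[a_0,a_1]\times\mathcal C$. By the Schauder--Tychonoff theorem, the map
$$(a,K,\Xi)\longmapsto\Bigl(\min\bigl\{a_1,\max\{a_0,a+\tau\}\bigr\},\ \mathcal T_a(K,\Xi)\Bigr)$$
has a fixed point, which lies in $\mathcal S$. There either $\tau=1$ and $a=a_1$, or $\tau=-1$ and $a=a_0$. Both contradict \eqref{eq:ends}, and the claim follows.

By Lemmas \ref{lem:fixed} and \ref{lem:count}\,(b), this triple gives a positive solution with the stated symmetry and decay. Its projection $v$ has its only maximum at $z=0$, and $|z|^\beta v$ has exactly $j$ local maxima as a function of $|z|$. Different values of $j$ therefore give solutions which are not translates. If $m\ge5$, the decay gives $(1+r)u\in L^2$. Testing \eqref{eq:main} with $u$ times a cutoff then gives $\nabla u\in L^2$, so $u\in X$.

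(ii) Let $p=p_m$, and take a fixed point of $\mathcal T_{a_1}$. If $t_K$ were finite, then $\mathcal H(t_K)$ would be positive by \eqref{eq:Hend} and negative by \eqref{eq:balance}, because $\sigma=0$. Hence $\rho_K=\infty$, and Lemma \ref{lem:fixed} gives a solution.

Finally let $p>p_m$, and replace $\Theta$ by the constant $2$ in the definition of $\mathcal C$. The estimates \eqref{eq:late} and \eqref{eq:Khat}, now with constants depending on $d$ and $p$, give
$$\mathcal Rf\le C_{d,p}\,a\,v,\qquad |\widehat K-1|\le C_{d,p}\,a .$$
So $\mathcal T_a$ has a fixed point when $a$ is small. If $\rho_K<\infty$, the Pohozaev identity for $V=V_K$ reads
\begin{align*}
0<\frac{\rho_K^mV(\rho_K)^{p+1}}{p+1}={}&\Bigl(\frac m{p+1}-\frac{m-2}2\Bigr)\int_0^{\rho_K}V^{p+1}\rho^{m-1}\dd\rho\\
&-\int_0^{\rho_K}(K-1)V^p\Bigl(\rho V'+\frac{m-2}2V\Bigr)\rho^{m-1}\dd\rho .
\end{align*}
The first coefficient is negative, and $|\rho V'+\frac{m-2}2V|\le\frac{m-2}2V$. For small $a$ the right-hand side is therefore negative, a contradiction. Thus $\rho_K=\infty$, and the last paragraph of the proof of Lemma \ref{lem:fixed} yields a bounded positive solution.
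\end{proof}

\end{document}
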